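\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\newcommand{\bs}{\mathbf s}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Star products for quilted surfaces with boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li-Bland and \v Severa constructed Poisson structures on moduli spaces of flat bundles over quilted surfaces, and on the subspaces obtained by prescribing boundary holonomies. We strengthen both results.

First, we show that the bracket is Poisson on all surfaces exactly when the domain walls are colored by reducing subgroups, and that it then has a star product. No regularity is assumed.

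Second, we quantize the subspaces, as quotients of the quantized moduli space. The obstruction lies in a first cohomology group. It vanishes for proper actions, for orbits with reductive stabilizer, and for Bruhat cells. As an application we obtain equivariant quantizations of Poisson homogeneous spaces with reductive stabilizer.
\end{abstract}

\noindent 2010 Mathematics Subject Classification: 53D30, 53D55, 53D17

\tableofcontents

\section{Introduction}

Take finitely many compact oriented surfaces $\Sigma_d$, each with a Lie group $G_d$ and an invariant tensor $s_d\in S^2\g_d$. Glue segments of their boundaries into \emph{domain walls}, and color each wall $w$ by a subgroup $C_w$ of the product of the adjacent groups. This is a \emph{quilted surface}. Its moduli space of flat bundles is a quotient $M/C$, where $M$ is a quasi-Poisson manifold and $C=\prod C_w$.

The holonomies along the uncolored boundary arcs define a map $\mu$ on $M$. Requiring them to lie in a submanifold $S$, stable under the gauge group $H$ of the boundary, gives
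\[
N=\mu^{-1}(S)/C\subseteq M/C .
\]
For coisotropic colors, and under regularity hypotheses, Li-Bland and \v Severa proved that $M/C$ is a Poisson manifold and that $N$ is a Poisson submanifold \cite[Theorem 8]{LS1}. They extended this in \cite{LS2}, and they quantized $M/C$ for coisotropic colors in \cite{LS3,LS4}. The dependence of that quantization on choices is settled in \cite{KKMP,Pu}. The quantization of moment maps, which is needed for $N$, was postponed in \cite{LS3}. For instance, a Poisson homogeneous space is one of the spaces $N$, and \cite{LS4} shows that it embeds in an equivariantly quantizable space, but does not quantize it.

Our first result (Theorem~\ref{thm:walls}) determines which colors can be used. The following are equivalent:
\begin{itemize}
\item the colors are \emph{reducing}, a condition from \cite{LS1} which is weaker than coisotropy;
\item the bracket of local invariant functions is Poisson on every quilted surface with these colors;
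\item this bracket is the first-order commutator of an associative product.
\end{itemize}
The subgroups need not be closed, and their action is arbitrary.

Our second and main result (Theorem~\ref{thm:main}) quantizes the inclusion $N\subseteq M/C$ for coisotropic colors. Assume that $\mu$ is transverse to $S$ and that the action of $C$ is proper or regular. Then the star product on $M/C$ has a two-sided ideal whose quotient quantizes $N$, provided that
\begin{itemize}
\item $H$ acts properly on $S$, as it does for every $S$ when the $G_d$ are compact; or
\item $S$ is an orbit whose stabilizer is a reductive algebraic group, or satisfies a weaker condition which also covers Bruhat cells.
\end{itemize}
The groups $G_d$ need not be reductive and the $s_d$ may be degenerate. In Example~\ref{ex:hom} the same method quantizes Poisson homogeneous spaces with reductive stabilizer equivariantly, for an arbitrary Manin triple. Etingof and Kazhdan asked which Poisson homogeneous spaces can be quantized \cite{EK}. Particular classes are treated in \cite{EK,DO,EE,KST}.

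A smooth $N$ always has some star product \cite{Ko}, so the content of the theorem lies in the ideal. Such ideals need not exist: a zero of a Poisson structure may fail to give a character of Kontsevich's product \cite{Wi}. Our main tool is an identity (Lemma~\ref{lem:pass}) which removes this kind of obstruction near the boundary of a surface. What remains is to find an invariant section of an affine bundle. The setting is the quantum version of \v Severa's central pairs \cite{Se1}.

\begin{rem}
For reductive groups, various boundary constraints have been quantized using quantum groups or cluster algebras \cite{BBJ,GS}. General reduction problems admit curved $A_\infty$-quantizations \cite{AM}, which give star products on the reduced space when certain Lie algebroid cohomology groups vanish.
\end{rem}

\begin{rem}\label{rem:open}
One would like to have Theorem~\ref{thm:main} for every $S$. We neither prove nor disprove this. Theorem~\ref{thm:lift} identifies the obstruction for every $S$, but we do not know that it always vanishes. Our criteria do not cover unipotent conjugacy classes in general. We also do not treat arbitrary clean intersections, which \cite{LS1} allows in the Poisson setting.
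\end{rem}

\section{Quantum $G$-manifolds}

Each of our real Lie groups $G$ comes with an $\operatorname{Ad}$-invariant $s\in S^2\g$. For a subalgebra $\mf c$, put $\mf c^\perp=s^\sharp(\ann\mf c)$. We call $\mf c$ \emph{coisotropic} if $\mf c^\perp\subseteq\mf c$, and \emph{reducing} if $[\mf c^\perp,\mf c^\perp]\subseteq\mf c$. The second condition says that
\[
\phi(\alpha,\beta,\gamma)=\tfrac14\alpha([s^\sharp\beta,s^\sharp\gamma])
\]
vanishes on $\ann\mf c$. A \emph{quasi-Poisson structure} for an action $\rho$ is an invariant bivector field with $\frac12[\pi,\pi]=\rho(\phi)$.

Fix an even rational Drinfeld associator \cite{Dr} and write $\Phi=\Phi(\hbar s_{12},\hbar s_{23})=1+O(\hbar^2)$. It is the associativity constraint of the \emph{Drinfeld category} of $\g$-modules. If $G=\prod G_i$ and $s=\sum s_i$, we call $t=\sum\pm s_i$ a \emph{signed tensor}. As the associator is even and group-like, replacing $s$ by $t$ does not change $\Phi$. So every signed tensor gives a braiding $\beta_t=\mathrm{flip}\circ e^{\hbar t/2}$ of the same monoidal category.

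Write $\OO(X)=C^\infty(X)[[\hbar]]$.

\begin{defn}
A \emph{quantum $G$-manifold} is a $G$-manifold $X$ with an invariant bidifferential product $\star$ on $\OO(X)$, which has unit $1$, is the pointwise product modulo $\hbar$, and satisfies
\[
\star\circ(\star\otimes1)=\star\circ(1\otimes\star)\circ\Phi .
\]
It \emph{quantizes} $\pi$ if $f\star g-g\star f=\hbar\pi(df,dg)+O(\hbar^2)$. A \emph{morphism over} an equivariant map $\mu:X\to P$ is an equivariant unital homomorphism $\OO(P)\to\OO(X)$ of the form $\mu^*+O(\hbar)$, whose coefficients are differential operators along $\mu$.
\end{defn}

These operations are local, and identities between them can be checked on decomposable functions. We may therefore write $\OO(P_1)\otimes\OO(P_2)$ for $\OO(P_1\times P_2)$.

Given morphisms $B\to A\leftarrow B'$, we say that $B$ \emph{$t$-commutes} with $B'$ if $\star=\star\circ\beta_t$ on the image of $B\otimes B'$. Equivalently, $B'$ $(-t)$-commutes with $B$. The sign of $s_i$ in $t$ is irrelevant when $G_i$ acts trivially on $B$ or on $B'$. We call $B$ \emph{$t$-central} if it $t$-commutes with $A$, and \emph{$t$-commutative} if it $t$-commutes with itself.

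We use three facts from \cite[\S\S2--4]{LS3}.
\begin{enumerate}
\item[(Q1)] If the stabilizers on $P$ are coisotropic for $t$, the pointwise product makes $P$ a $t$-commutative quantum manifold, with $\pi=0$. An example is the $G\times G$-manifold $G$, with $t=s_1-s_2$.
\item[(Q2)] The braided tensor product $B_1\otimes_tB_2$, in which $B_2$ $t$-commutes with $B_1$, is again a quantum manifold. For $t=s$ it quantizes the fusion product.
\item[(Q3)] Let $G=G'\times G''$, and let $C\subseteq G'$ be coisotropic for a signed tensor $t'$ of $G'$. Then $t'$ kills $a\otimes b$ when $a$ and $b$ are $C$-invariant. The invariants form an algebra in the Drinfeld category of $G''$.
\end{enumerate}
We also use two standard consequences of the hexagon axioms. If two subalgebras both $t$-commute with a third, so does their product. If $B_2$ $t$-commutes with $B_1$ in $A$, then multiplication is a morphism $B_1\otimes_tB_2\to A$.

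\begin{defn}
Let $A=\OO(X)$ be a quantum $D$-manifold. A \emph{central pair} consists of $t$-commutative quantum $D$-manifolds $B_i=\OO(P_i)$, a $(-t)$-central morphism $B_1\to A$, and a $t$-central morphism $B_2\to A$.
\end{defn}

Put $P=P_1\times P_2$ and $B=B_1\otimes_tB_2$. A central pair gives a morphism $\hat\mu:B\to A$ over a map $\mu:X\to P$. The algebra $B$ with its two factors is itself a central pair.

\begin{lem}\label{lem:pass}
There are differential operators $E_k$ on $P$, elements $u_k\in U\mf d$, and integers $n_k\geq1$ tending to infinity, such that
\begin{equation}\label{eq:pass}
a\star\hat\mu(b)-\hat\mu(b)\star a=\sum_k\hbar^{n_k}\,\hat\mu(E_kb)\star(u_ka)\qquad(a\in A,\ b\in B).
\end{equation}
Both sides vanish if $a$ is invariant.
\end{lem}

\begin{proof}
Let $b=b_1\otimes b_2$. Move $a$ past $b_1$ and then past $b_2$, using their centrality. The effect on $b_1\otimes b_2\otimes a$ is the action of an element $\Gamma\in(U\mf d)^{\otimes3}[[\hbar]]$, which is a product of three associators and two exponentials. We have $\Gamma=1+O(\hbar)$, and each factor is trivial when $a$ is invariant. The first two legs of $\Gamma$ act by differential operators on $P$.
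\end{proof}

The point of \eqref{eq:pass} is that $a$ is acted on only through $\mf d$. Thus, if $a$ lies in an invariant left ideal $I$, the commutator lies in $\hbar I$.

\section{Reduction by subgroups}

A reducing subalgebra turns out to be a coisotropic subalgebra together with an involution of its reduction. We treat the involution by the argument of Donin and Shnider \cite{DS}.

\begin{thm}\label{thm:red}
Let $X$ be a quantum $G$-manifold, and let $C\subseteq G$ be a Lie subgroup with reducing Lie algebra $\mf c$. The sheaf of $\mf c$-invariant formal functions has an associative, unital, $C$-equivariant bidifferential product with $f*g=f\star g+O(\hbar^2)$.
\end{thm}

\begin{proof}
Put $\mf p=\mf c^\perp$, $\mf q=\mf c+\mf p$ and $\mf n=\mf c\cap\mf p$. We have $[\mf c,\mf p]\subseteq\mf p$ by invariance of $s$, and $[\mf p,\mf p]\subseteq\mf c$ by assumption. So $\mf q$ is a subalgebra and $\mf n$ is an ideal in it. The quotient $\mf e=\mf q/\mf n=\bar{\mf c}\oplus\bar{\mf p}$ has an involution $\theta$, equal to $1$ on $\bar{\mf c}$ and to $-1$ on $\bar{\mf p}$.

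If $\alpha\in\ann\mf q$ and $\beta\in\ann\mf c$, then $\beta(s^\sharp\alpha)=\alpha(s^\sharp\beta)=0$. Hence $s^\sharp(\ann\mf q)\subseteq\mf n$, and the image $\bar s$ of $s$ in $S^2(\g/\mf n)$ lies in $S^2\mf e$. Since $\bar s^\sharp(\ann\bar{\mf c})\subseteq\bar{\mf p}$, it lies in $S^2\bar{\mf c}\oplus S^2\bar{\mf p}$ and is $\theta$-invariant. The $\mf n$-invariant functions thus form an algebra in the Drinfeld category of $(\mf e,\bar s)$.

Elements of the coalgebra $W=U\mf e/(U\mf e)\bar{\mf c}$ can be applied to $\mf c$-invariant functions. We look for a counital $F=1+O(\hbar^2)\in W^{\otimes2}[[\hbar]]$, invariant under $C$ and $\theta$, with
\begin{equation}\label{eq:twist}
\Phi\,F^{12,3}F^{1,2}=F^{1,23}F^{2,3}\quad\text{in }W^{\otimes3}[[\hbar]].
\end{equation}
The products are well defined because $F$ is $\mf c$-invariant. Given such an $F$, the product $f*g=\star\bigl(F\cdot(f\otimes g)\bigr)$ has the required properties.

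Modulo $\hbar^2$, $F=1$ is a solution. Suppose that \eqref{eq:twist} holds modulo $\hbar^n$. By the pentagon identity, the error at order $\hbar^n$ is a $3$-cocycle in the normalized cobar complex of $W$. It is invariant under $C$ and $\theta$. Adding a term of order $\hbar^n$ to $F$ changes it by the coboundary of that term.

Symmetrization identifies $W$ equivariantly with the coalgebra $S\bar{\mf p}$, so the third cohomology is $\bigwedge^3\bar{\mf p}$. There $\theta$ acts by $-1$, so the error is exact. The complex is a direct sum of finite-dimensional polynomial representations of $GL(\bar{\mf p})$, and hence has a $GL(\bar{\mf p})$-equivariant homotopy onto its cohomology. This provides a primitive which is invariant under $C$ and $\theta$, and completes the induction.
\end{proof}

\section{Invariant submanifolds and central reduction}

For a quantum $D$-manifold $X$, let $\mc A_n$ be the sheaf of formal functions modulo $\hbar^n$. A \emph{left ideal} is a subsheaf $\mc I$ of $\mathbb R[\hbar]$-modules with $\mc A_n\star\mc I\subseteq\mc I$. It is \emph{flat} if $\mc I\cap\hbar\mc A_n=\hbar\mc I$. We write $\mc I'$ for its preimage in $\mc A_{n+1}$. A \emph{lift} of $\mc I$ is a flat left ideal of $\mc A_{n+1}$ with image $\mc I$; it need not be invariant.

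Induction on the power of $\hbar$ gives two properties of a flat ideal. It satisfies $\mc I\cap\hbar^k\mc A_n=\hbar^k\mc I$ for all $k$. It is generated by any sections whose constant terms generate its image in $C^\infty_X$.

We say that functions $x_1,\dots,x_m$ have \emph{only Koszul relations} if every local relation $\sum a_ix_i=0$ has $a_i=\sum_jb_{ij}x_j$, with $b_{ij}$ skew-symmetric. This holds when their differentials are independent. The next lemma adapts the usual argument from homological reduction (cf.\ \cite{BHP}).

\begin{lem}\label{lem:gen}
Let $\mc I\subseteq\mc A_n$ be a $\mf d$-stable left ideal, generated by the images of $f_1,\dots,f_m\in\mc I'$. Suppose that the constant terms of the $f_i$ have only Koszul relations, and that $f_i\star f_j-f_j\star f_i\in\hbar\mc I'$. Then $\tilde{\mc I}=\sum\mc A_{n+1}\star f_i$ is a lift of $\mc I$.
\end{lem}

\begin{proof}
We have $\hbar\mc I'=\hbar\tilde{\mc I}$. Since $\mc I'$ is a $\mf d$-stable left ideal and $\Phi=1+O(\hbar)$,
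\[
a\star(b\star y)\equiv(a\star b)\star y\pmod{\hbar\tilde{\mc I}}\qquad(y\in\mc I').
\]
Hence $\tilde{\mc I}$ is a left ideal. If $\sum a_i\star f_i$ is divisible by $\hbar$, then $a_i\equiv\sum_jb_{ij}\star f_j$ modulo $\hbar$, with $b_{ij}$ skew. Modulo $\hbar\tilde{\mc I}$ we get
\[
\sum a_i\star f_i\equiv\sum b_{ij}\star(f_j\star f_i)=\tfrac12\sum b_{ij}\star(f_j\star f_i-f_i\star f_j)\equiv0 .\qedhere
\]
\end{proof}

Now let $B=B_1\otimes_tB_2=\OO(P)$ be as in a central pair, with sheaves $\mc B_n$. Let $Z\subseteq P$ be a $D$-stable embedded submanifold, with normal bundle $\nu$. We replace $P$ by an invariant open subset in which $Z$ is closed.

\begin{defn}
A \emph{quantization of $Z$} is a sequence of left ideals $\mc I_n\subseteq\mc B_n$, stable under $D$ and $\mf d$, such that $\mc I_1$ is the vanishing ideal of $Z$ and $\mc I_{n+1}$ is a lift of $\mc I_n$.
\end{defn}

\begin{thm}\label{thm:lift}
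Given $\mc I_1,\dots,\mc I_n$, the lifts of $\mc I_n$ are the sections of a $D$-equivariant affine bundle $\mc T\to Z$ modelled on $\nu$. The possible choices of $\mc I_{n+1}$ are its invariant sections. Consequently $Z$ has a quantization in each of these cases:
\begin{enumerate}
\item[(a)] $D$ acts properly on $Z$.
\item[(b)] $Z=D/K$, with base point $z$, and $K$ has a closed subgroup $L$ which meets every component of $K$, acts completely reducibly on the finite jets of functions on $P$ at $z$, and satisfies $\Hom_L(\mf k/\mf l,\nu_z)=0$.
\item[(c)] $Z=D/K$ and the smooth cohomology $H^1(K,\nu_z)$ vanishes.
\end{enumerate}
\end{thm}

\begin{proof}
Choose local coordinates in which $Z=\{x_1=\dots=x_m=0\}$, and choose any $f_i\in\mc I_n'$ with constant terms $x_i$. Apply Lemma~\ref{lem:pass} to $A=B$, with $a=f_i$ and $b=f_j$. As $\mc I'_n$ is a $\mf d$-stable left ideal, we get
\[
f_i\star f_j-f_j\star f_i\in\hbar\mc I_n' .
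\]
By Lemma~\ref{lem:gen}, the $f_i$ generate a lift $\tilde{\mc I}$. Locally every lift arises in this way. By flatness, the sections $f_i+\hbar^ng_i$ generate the same lift if and only if $g_i|_Z=0$ for all $i$.

We have $\mc I_n'=\tilde{\mc I}+\hbar^n\mc B_{n+1}$, so we can define
\[
\ell:\mc I_n'\to C^\infty_Z,\qquad\ell(y+\hbar^ng)=g|_Z\quad(y\in\tilde{\mc I}).
\]
Its kernel is $\tilde{\mc I}$. Applying Hadamard's lemma order by order in $\hbar$, we write any $b\in\mc B_{n+1}$ as
\begin{equation}\label{eq:div}
b=\sum b_i\star f_i+r(b),
\end{equation}
with $r(b)$ independent of the $x_i$. The remainder is unique by flatness, and $r$ is a differential operator along $Z$. On $\mc I'_n$ we have $r=\hbar^n\ell$. So $\ell$ is also a differential operator.

For two lifts, the difference of the maps $\ell$ vanishes on $\mc I_n'\cap\hbar\mc B_{n+1}=\hbar\mc I'_n+\hbar^n\mc B_{n+1}$. It therefore induces a $C^\infty$-linear map $\mc I_1\to C^\infty_Z$, which is a section of $\nu$. Every section occurs, since the $g_i$ are arbitrary.

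Let $\mc T_z$ be the set of functionals $b\mapsto\ell(b)(z)$, for all local lifts. These sets form an affine bundle over $\nu$, with fibre coordinates $\ell(f_i)(z)$, and its sections are the lifts. The group $D$ preserves $\mc I'_n$, so it acts on $\mc T$. The action is smooth because $\ell$ is a differential operator. For the same reason a $D$-stable lift is $\mf d$-stable. This proves the first two assertions.

In case (a), take any section $\tau$ and a cut-off function $\chi$ with $\int_D\chi(g^{-1}z)\,dg=1$, for a left Haar measure. Then $z\mapsto\int_D\chi(g^{-1}z)\,g\cdot\tau(g^{-1}z)\,dg$ is an invariant section.

If $Z=D/K$, the invariant sections correspond to the fixed points of $K$ in $\mc T_z$. The obstruction to a fixed point lies in $H^1(K,\nu_z)$, which gives (c).

For (b), the linear span of $\mc T_z$ is an extension of the trivial representation by $\nu_z$. Its elements depend on a finite jet at $z$. It is thus a subquotient of the dual of a finite sum of jet spaces, and it splits under $L$. Let $\tau\in\mc T_z$ be fixed by $L$. The map $\xi\mapsto\xi\cdot\tau$ lies in $\Hom_L(\mf k/\mf l,\nu_z)=0$. So $\tau$ is fixed by the identity component of $K$, and hence by $K$.
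\end{proof}

A quantization of $Z$ depends only on $B$. We now transfer it to any $A$ which receives the central pair.

\begin{thm}\label{thm:cred}
Let $\hat\mu:B\to A=\OO(X)$ come from a central pair, and let $(\mc I_n)$ be a quantization of $Z$. Put $X_Z=\mu^{-1}(Z)$, and suppose that
\begin{enumerate}
\item[(i)] the functions $\mu^*x_i$ locally generate the vanishing ideal of $X_Z$ and have only Koszul relations (for example, $\mu$ is transverse to $Z$);
\item[(ii)] every invariant function on $X_Z$ which extends smoothly to $X$ has an invariant smooth extension.
\end{enumerate}
Then the associative algebra $A^D$ has a two-sided ideal $J$ such that $A^D/J$ is a topologically free deformation of $C^\infty(X)^D|_{X_Z}$. Morphisms compatible with the maps from $B$ respect these ideals.

If $\mu$ is transverse to $Z$ and $D$ acts freely and properly, the quotient is a bidifferential star product on $X_Z/D$, and the quotient map is given by differential operators.
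\end{thm}

\begin{proof}
Let $\mc J_n\subseteq\mc A_n$ be the sheaf of sums of terms $a\star\hat\mu(y)$ with $y\in\mc I_n$. It is stable under $D$ and $\mf d$. We claim that it is a flat left ideal, locally generated by the images of generators of $\mc I_n$.

For $n=1$ this is clear. Suppose it holds for $n$, and let $f_i$ generate $\mc I_{n+1}$ as in the previous proof. The commutators of the $\hat\mu(f_i)$ lie in $\hbar\hat\mu(\mc I_n')\subseteq\hbar\mc J_n'$. By (i) and Lemma~\ref{lem:gen}, the $\hat\mu(f_i)$ generate a lift of $\mc J_n$. This lift contains $\hat\mu(\mc I_{n+1})$, so it equals $\mc J_{n+1}$.

Let $J$ consist of those $a\in A^D$ whose reduction lies in $\mc J_n$ for every $n$. This is an $\hbar$-adically closed left ideal, and by flatness $\hbar a\in J$ implies $a\in J$. If $c$ is invariant, associators involving $c$ are trivial, and Lemma~\ref{lem:pass} gives
\[
(a\star\hat\mu(y))\star c=(a\star c)\star\hat\mu(y).
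\]
So $J$ is two-sided. Its functoriality is clear from the definition.

It remains to show that every invariant function $f$ vanishing on $X_Z$ is the constant term of an element of $J$. Suppose that $a\in A^D$ has constant term $f$ and lies in $\mc J_n$; for $n=1$ take $a=f$. Locally $a\equiv y+\hbar^ng$ modulo $\hbar^{n+1}$, with $y\in\mc J_{n+1}$. By flatness, $g|_{X_Z}$ is globally well defined and invariant. It extends smoothly by a partition of unity, so by (ii) it has an invariant extension $\tilde g$. Then $a-\hbar^n\tilde g$ lies in $\mc J_{n+1}$. These corrections converge to an element of $J$.

For the last assertion, choose an invariant tubular neighborhood of $X_Z$. As in \eqref{eq:div}, each $a$ has a unique remainder modulo the $\mc J_n$ which is constant along its fibres. This remainder depends differentially on $a$, and by uniqueness it is invariant when $a$ is.
\end{proof}

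\section{Star products on moduli spaces}

Let $\Sigma$ be a compact oriented surface, and let $V\subset\partial\Sigma$ be a finite set which meets every component of $\Sigma$. By \cite[Theorem 2, Corollary 2, Example 2]{LS1}, the $G^V$-manifold
\[
M_{\Sigma,V}(G)=\Hom(\Pi_1(\Sigma,V),G)
\]
has a natural quasi-Poisson structure $\pi_{\Sigma,V}$ with the following properties. It vanishes for a disc with two marked points, and it is compatible with fusion. Forgetting a marked point is reduction by $G$. Sewing two marked points together, that is, fusing them and forgetting the result, is reduction by the diagonal subgroup.

The set $V$ divides the marked boundary circles into \emph{arcs}. We write $s_v$ for the copy of $s$ at $v$. The arcs are oriented by the convention fixed in the proof below; the opposite convention only inverts their holonomies.

\begin{prop}\label{prop:arcs}
Suppose that no boundary circle has exactly one marked point. Then $\pi_{\Sigma,V}$ has a quantization $A$ with the following property. For every arc $a$, from $v$ to $v'$, there is an $(s_v-s_{v'})$-commutative quantum structure $B_a$ on the $G\times G$-manifold $G$, and an $(s_v-s_{v'})$-central morphism $B_a\to A$ over the holonomy along $a$.
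\end{prop}

\begin{proof}
First let $\Sigma$ be a disc with $n\geq2$ marked points. Add an auxiliary marked point $*$ and join it to the others. Number these $1,\dots,n$ in the order in which the edges are fused at $*$. Orient the arcs from $i+1$ to $i$, with indices modulo $n$. Let $\mc L_i=\OO(G)$ be the algebra (Q1) of the $i$th edge. By (Q2) and (Q3),
\[
A=\tilde A^G,\qquad\tilde A=\mc L_1\otimes_{s_*}\dots\otimes_{s_*}\mc L_n,
\]
quantizes $\pi_{\Sigma,V}$, where the invariants are taken at $*$.

By construction, $\mc L_i$ $(s_*-s_i)$-commutes with $\mc L_j$ for $j\leq i$, and $(s_i-s_*)$-commutes with $\mc L_j$ for $j\geq i$. Let $i<n$ and $t=s_{i+1}-s_i$. Then $\mc L_i\otimes\mc L_{i+1}$ $(t+s_*)$-commutes with $\mc L_j$ for $j\leq i$, and $(t-s_*)$-commutes with $\mc L_j$ for $j>i$. On the subalgebra $B_a=(\mc L_i\otimes\mc L_{i+1})^G$ the sign of $s_*$ is irrelevant, so $B_a$ is $t$-central.

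For the last arc, note that $\mc L_1$ is $(s_1-s_*)$-central in $\tilde A$, and $\mc L_n$ is $(s_*-s_n)$-central. When they are commuted with $A$, the sign of $s_*$ is again irrelevant. So $B_a=(\mc L_1\otimes\mc L_n)^G$ is $(s_1-s_n)$-central in $A$. Each $B_a$ is commutative, being a central subalgebra.

Now let $\Sigma$ be any connected surface. By Lemma~\ref{lem:cut}, it can be cut into a disc along curves none of which has both ends on the same arc. Shrink the two sides of each cut to marked points $u,u'$. We recover $\Sigma$ by sewing these pairs. The diagonal subgroup is coisotropic for $s_u-s_{u'}$. By (Q3), the invariants of the algebra of the disc under all these diagonals form a quantization $A$ of $\pi_{\Sigma,V}$.

An arc $a$ of $\Sigma$ is cut into sides $a_1,\dots,a_r$ of the disc. No two of them share a vertex, by the choice of cuts and the hypothesis on $V$. So $B_{a_1}\otimes\dots\otimes B_{a_r}$ maps to the algebra of the disc. It is central and commutative for the sum of the $r$ signed tensors. That sum consists of $s_v-s_{v'}$ and a term $\pm(s_u-s_{u'})$ for each cut meeting $a$. Let $B_a$ be the invariants under the corresponding $r-1$ diagonals; its underlying manifold is $G^r/G^{r-1}=G$. By (Q3) the extra terms act by zero on invariants, so $B_a\to A$ is as required.
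\end{proof}

Adding marked points and then forgetting them gives a quantization of every $M_{\Sigma,V}(G)$, as in \cite{LS3}.

\section{Quilted surfaces}

Consider finitely many marked surfaces $(\Sigma_d,V_d)$ with groups $(G_d,s_d)$, and put
\[
V=\bigsqcup_dV_d,\qquad M=\prod_dM_{\Sigma_d,V_d}(G_d),\qquad\GG=\prod_dG_d^{V_d}.
\]
We shrink the walls to points, so that they are described by a partition of $V$. A wall $w$ is colored by a Lie subgroup $C_w$ of the corresponding factor $G_w$ of $\GG$, and $C=\prod C_w$. Any number of domains may meet at a wall. We write $a_v$ for the arc from $v$ to the next marked point $\sigma(v)$.

\begin{thm}\label{thm:walls}
For a given collection of colors, the following are equivalent.
\begin{enumerate}
\item Every $\mf c_w$ is reducing.
\item On every quilted surface with these colors, the bracket $\{f,g\}=\pi(df,dg)$ of locally defined $\mf c$-invariant functions satisfies the Jacobi identity.
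\item On every such surface, the sheaf of $\mf c$-invariant functions has an associative $C$-equivariant star product quantizing this bracket.
\end{enumerate}
In this case $C^\infty(M)^C$ has a deformation quantization, whatever the action of $C$ may be.
\end{thm}

\begin{proof}
Since $\phi$ is a sum over the walls, (1) implies that $\mf c$ is reducing. Then (3) follows from Theorem~\ref{thm:red}, applied to a quantization of $M$. The implication from (3) to (2) is standard.

Assume (2), and fix a color $C_w\subseteq G_w$. Take a disc with $\dim G_w$ holes and with marked points $v_0,\dots,v_3$ on its outer boundary. Use one copy of it for each factor of $G_w$, and join the copies along four walls colored by $C_w$. This is the same as a single domain with group $G_w$.

Consider the point of $M$ with trivial holonomies between the marked points, and with holonomies $\exp(\varepsilon e_j)$ around the holes. Here $(e_j)$ is a basis of $\g_w$ and $\varepsilon>0$ is small. Its stabilizer in $\g_w^4$ is the diagonal copy $\mf z$ of the center, which acts trivially near this point. So all nearby stabilizers equal $\mf z$, and the $\mf c$-orbits form a foliation there. Hence every covector on $\g_w^4$ which annihilates $\mf z$ and $\mf c$ equals $\rho^*df$ at our point, for some local invariant function $f$.

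Given $\alpha_1,\alpha_2,\alpha_3\in\ann\mf c_w$, choose $f_i$ so that $\rho^*df_i$ is $\alpha_i$ at $v_0$, is $-\alpha_i$ at $v_i$, and is zero elsewhere. The Jacobiator at our point is
\[
\rho(\phi)(df_1,df_2,df_3)=\phi(\alpha_1,\alpha_2,\alpha_3).
\]
It vanishes, so $\mf c_w$ is reducing.
\end{proof}

\begin{rem}
The Poisson structure on $N$ needs no regularity either, by the argument of \cite{ACG}. Let $\mu:M\to\GG$ record all the arc holonomies. By the proof of \cite[Theorem 1.C]{LS1}, $\mu$ maps the Hamiltonian vector field of an invariant function to the action of a smoothly varying element of the Lie algebra
\[
\hat{\mf c}=\{(\xi+s^\sharp\alpha,\ \xi-s^\sharp\alpha):\xi\in\mf c,\ \alpha\in\ann\mf c\}.
\]
So its flow preserves $\mu^{-1}(S)$ for any union $S$ of $\hat{\mf c}$-orbits. Hence $C^\infty(M)^C|_{\mu^{-1}(S)}$ is a Poisson algebra.
\end{rem}

\subsection*{Boundary data}

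From now on, $C$ is closed and is coisotropic for a signed tensor $\bs=\sum\epsilon_vs_v$. We take $\mf c^\perp$ with respect to $\bs$. Choose a closed normal subgroup $R\subseteq C$ whose Lie algebra $\mf r$ contains $\mf c^\perp$, and put
\[
\hat C=\{(c_1,c_2)\in C\times C:\ c_1c_2^{-1}\in R\}.
\]
When $R$ is connected with Lie algebra $\mf c^\perp$, this is the group $\hat C$ of \cite{LS1}.

Place new points $v_-$ and $v_+$ just before and just after each $v\in V$. Let $D\cong\GG\times\GG$ be the gauge group at the new points, with the first factor acting at the points $v_{\epsilon_v}$. It contains $\hat C$, and it acts on the arc holonomies by
\[
(g\cdot h)_v=g_{\sigma(v)_-}\,h_v\,g_{v_+}^{-1}.
\]
Select any set of arcs to be constrained, and let $\mu:M\to\GG_0$ record their holonomies. Let $D_0$ be the factor of $D$ at the ends of these arcs. Let $H\subseteq D_0$ be the closure of the projection of $\hat C$.

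Let $S\subseteq\GG_0$ be an $H$-stable embedded submanifold. It is closed in the $H$-stable open set $\Omega=\GG_0\smallsetminus(\bar S\smallsetminus S)$. If $S$ is an orbit, let $K\subseteq H$ be the stabilizer of a point, and let $\nu$ be the normal space there.

\begin{thm}\label{thm:main}
There is a star product on the sheaf of $C$-invariant functions on $M$, independent of $S$, with the following property. Suppose that one of these conditions holds:
\begin{enumerate}
\item[(a)] $H$ acts properly on $S$.
\item[(b)] $D_0$ and $H$ are real algebraic groups, $S$ is an orbit, and $K$ has a reductive algebraic subgroup $L$ which meets every component of $K$ and satisfies $\Hom_L(\mf k/\mf l,\nu)=0$. In particular, $K$ may be any reductive group.
\item[(c)] $S$ is an orbit and $H^1(K,\nu)=0$.
\end{enumerate}
Let $U\subseteq\mu^{-1}(\Omega)$ be a $C$-invariant open set on which $\mu$ is transverse to $S$. Suppose that $C$ acts properly on $U$, or that $U\to U/C$ is a submersion onto a manifold. Then $\OO(U)^C$ has a two-sided ideal $J$ such that $\OO(U)^C/J$ is a deformation quantization of the Poisson algebra of
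\[
N=(\mu^{-1}(S)\cap U)/C .
\]
The quotient map reduces to restriction modulo $\hbar$.
\end{thm}

\begin{proof}
Let $M'$ be the framed moduli space with the marked points $v_-,v,v_+$ for all $v\in V$. Let $A'$ be its quantization from Proposition~\ref{prop:arcs}. The holonomies from the points $v$ to the points $v_\pm$ give a map $y:M'\to D$ and an identification $M'=D\times M$. The group $D$ acts by left translations, and $\GG$ acts by $(y,m)\mapsto(yg^{-1},gm)$. The holonomies along the \emph{long} arcs, from $v_+$ to $\sigma(v)_-$, are given by $y\cdot\mu(m)$ for the constrained arcs.

The algebra $(A')^D$ quantizes $M$. Its $C$-invariants give the star product in the statement. By (Q3), the $C$-invariants of $A'$ make $X=D\times_CU$ a quantum $D$-manifold. Its algebra $A$ satisfies $A^D=\OO(U)^C$. We construct a central pair in $A$, for
\[
t=\sum_v(s_{v_+}-s_{v_-}).
\]

The long arcs have disjoint endpoints. The tensor product $B_2=\OO(\GG_0)$ of the algebras $B_a$ of the constrained long arcs is therefore $t$-commutative and $t$-central. It is $\GG$-invariant, so it maps to $A$.

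Next let $B'$ be the tensor product of the $B_a$ for the short arcs joining $v$ to $v_{\epsilon_v}$. Let $B''$ be the same for the other short arcs. By Proposition~\ref{prop:arcs}, $B'$ is $(\bs-t)$-central and $B''$ is $(-\bs-t)$-central. We obtain a morphism over $y$,
\[
\OO(D)=B''\otimes_{\bs}B'\to A'.
\]
Consider the subspace $\OO(D)^{\hat C}$ of functions invariant under right translation. These are the functions which are $R$-invariant in each of the two variables and $C$-invariant diagonally. Since $\bs^\sharp(\ann\mf c)\subseteq\mf r$,
\begin{equation}\label{eq:s}
\bs\in\mf c\otimes\mf c+\mf r\otimes\operatorname{Lie}\GG+\operatorname{Lie}\GG\otimes\mf r,
\qquad
\bs\in\mf r\otimes\operatorname{Lie}\GG+\operatorname{Lie}\GG\otimes\mf c .
\end{equation}

The product on $\OO(D)$ is a series in the operators $\bs_{ij}$ on four variables, followed by the equivariant products of $B''$ and $B'$. As $R$ is normal in $C$, the first inclusion in \eqref{eq:s} shows that the $\bs_{ij}$ preserve $R$-invariance in each variable. So $\OO(D)^{\hat C}$ is a subalgebra, and it maps to $A$.

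Now commute $b\in\OO(D)^{\hat C}$ with a $C$-invariant element $a$, one factor of $B''\otimes B'$ at a time. The resulting operator on three strands is the product of a part coming from $D$ and a part coming from $\GG$. The first part is $\beta_{-t}$ by the hexagon axiom, since both factors are central with the same signs on $D$. The second part is a product of associators and exponentials. By the second inclusion in \eqref{eq:s}, the two operators $\bs_{ij}$ which involve $a$ act by zero, and the remaining one preserves the invariance conditions. Since $\Phi(x,0)=\Phi(0,x)=1$, the second part is trivial. Thus $\OO(D)^{\hat C}$ is $(-t)$-central in $A$. The same argument inside $B''\otimes_{\bs}B'$ shows that it is commutative.

Let $B_1\subseteq\OO(D)^{\hat C}$ be the subalgebra of functions which are also invariant under the factor of $D$ complementary to $D_0$. Then $B_1=\OO(D_0/H)$. Local sections of $D\to D_0/H$ show that its product and its map to $A$ are given by differential operators. So $(B_1,B_2)$ is a central pair. The underlying map is
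\[
X\to D_0/H\times\GG_0,\qquad[y,m]\mapsto(yH,\ y\cdot\mu(m)).
\]

Let $Z=\{(yH,y\cdot h):y\in D_0,\ h\in S\}\cong D_0\times_HS$. It is closed in the open set $D_0\times_H\Omega$. In case (a), $D_0$ acts properly on $Z$. In cases (b) and (c), $Z=D_0/K$ with normal space $\nu$. In case (b), the jet spaces are rational representations of the reductive group $L$, so they are completely reducible. In each case Theorem~\ref{thm:lift} gives a quantization of $Z$. It is $D$-stable, since the other factor of $D$ acts trivially.

The preimage of $Z$ in $X$ is $D\times_C(\mu^{-1}(S)\cap U)$, and the map is transverse to $Z$ because $\mu$ is transverse to $S$. This is condition (i) of Theorem~\ref{thm:cred}. Condition (ii) follows by averaging when the action is proper. In the other case it holds because $N$ is a closed submanifold of $U/C$. Theorem~\ref{thm:cred} now gives $J$.
\end{proof}

\begin{rem}
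Transversality was used only through condition (i) of Theorem~\ref{thm:cred}. For proper actions, the theorem therefore also holds for singular level sets which satisfy (i) in $X$.
\end{rem}

\section{Examples}

\begin{example}[Symmetric walls]
Let $\theta$ be an involution of $G$ preserving $s$. Its fixed subgroup is reducing. It is not coisotropic when $s$ is non-degenerate and $\theta$ is non-trivial on $\g$. Theorem~\ref{thm:walls} gives a star product for every surface with such walls, for any Lie group $G$. For reductive groups, related defects are studied in skein theory in \cite{CJR}.
\end{example}

\begin{example}[Conjugacy classes]
Let $s$ be non-degenerate. Put one wall, colored by $G$, on each boundary circle, and take $R=1$. Then $H$ acts on the boundary holonomies by conjugation. If $G$ is algebraic, not necessarily reductive, condition (b) holds for all conjugacy classes with reductive centralizer.
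\end{example}

\begin{example}[Bruhat cells]
Let $G$ be a connected complex reductive group, regarded as a real group. Let $s$ be dual to the real part of a non-degenerate invariant complex bilinear form. Color all walls by a Borel subgroup $Q$ with maximal torus $T$, and take $R=C$. Let $S=\prod_aQw_aQ$, for arbitrary Weyl group elements $w_a$. Then
\[
K\cong\prod_a(Q\cap w_aQw_a^{-1}),\qquad\nu\cong\bigoplus_a\g/(\mf q+\operatorname{Ad}_{w_a}\mf q).
\]
The group $K$ is connected and usually not reductive. For each $a$, the roots occurring in $\mf k$ and in $\nu$ are disjoint. So (b) holds with $L=\prod_aT$.
\end{example}

\begin{example}[Poisson homogeneous spaces]\label{ex:hom}
Let $(\g,\g_+,\g_-)$ be a Manin triple, integrated by closed subgroups $G_\pm\subseteq G$ with $G_+\cap G_-=1$. Let $C\subseteq G$ be a closed subgroup with Lagrangian Lie algebra, and put $K=G_+\cap C$. Then $G_+/K\subseteq G/C$ is the Poisson homogeneous space attached to $\mf c$ by Drinfeld's classification \cite[Example 12]{LS1}.

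Suppose that $G_+$ is compact, or that all the groups are algebraic and $K$ is reductive. We show that \emph{$G_+/K$ has a star product on which the quantization of $G_+$ coacts, deforming the action.}

Let $\mc L_+$, $\mc L_-$ and $\mc L_C$ be the commutative algebras (Q1) of $G/G_+$, $G/G_-$ and $G/C$. By Theorem~\ref{thm:lift}, the orbit $Z=G/K\subseteq G/G_+\times G/C$ has a quantization. Consider the braided products
\[
\mc H_n=(\mc L_+\otimes\mc L_-^{\otimes n})^G,\qquad A_n=(\mc L_+\otimes\mc L_-^{\otimes n}\otimes\mc L_C)^G\qquad(n\geq1).
\]
We restrict to the open set where the first point and each middle point form a pair in the open orbit of the base point. We also restrict the first and last points to an invariant open set in which $Z$ is closed. There $G$ acts freely and properly.

The spaces underlying $\mc H_2$ and $A_1$ are moduli spaces of colored triangles. By \cite[Examples 5 and 12]{LS1}, and up to the sign of $s$, they are the Poisson Lie group $G_+$ and a neighborhood of $G_+/K$ in $G/C$. The outer factors $(\mc L_+,\mc L_C)$ form a central pair. So Theorem~\ref{thm:cred} gives ideals $J_n\subseteq A_n$, and $A_n/J_n$ is a star product on $G_+^{n-1}\times G_+/K$.

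The coaction follows the construction of \cite{Se2,LS4}. Let $d_1,d_2:A_1\to A_2$ insert $1$ in the first or the second middle factor. The subalgebra $\mc H_2\subseteq A_2$ consists of invariants, so it commutes with $\mc L_+$, with $\mc L_C$, and with the second copy of $\mc L_-$. Hence
\[
m:\mc H_2\otimes A_1\to A_2,\qquad h\otimes a\mapsto h\star d_1(a),
\]
is a homomorphism. Modulo $\hbar$ it is pullback by a diffeomorphism, so it is an isomorphism. Put $\delta=m^{-1}d_2$; this deforms the action of $G_+$. In the same way, $\mc H_3\cong\mc H_2\otimes\mc H_2$ defines the coproduct of $\mc H_2$.

Coassociativity holds because both composites are the insertion of two units $A_1\to A_3$, followed by the inverse of $\mc H_2\otimes\mc H_2\otimes A_1\to A_3$. The counit multiplies the two middle factors.

Finally, $d_1$ and $d_2$ map $J_1$ into $J_2$. So $m$ induces a map $\mc H_2\otimes(A_1/J_1)\to A_2/J_2$. It is an isomorphism, since it is one modulo $\hbar$. Therefore $\delta$ descends to a coaction on $A_1/J_1$.
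\end{example}

\appendix
\section{A lemma on cutting surfaces}

\begin{lem}\label{lem:cut}
Let $(\Sigma,V)$ be a connected marked surface with at least two arcs on some boundary circle. Then $\Sigma$ can be cut into a disc along disjoint curves which avoid $V$, none of which has both ends on the same arc.
\end{lem}

\begin{proof}
Paint one of these arcs black and the rest of $\partial\Sigma$ white. We cut only along non-separating curves from a black point to a white point, and we shrink the sides of each cut to marked points. At every stage each boundary circle contains white points, and some circle contains black points.

If there are several circles, join a black point to a white point on another circle. If there is one circle and the genus is positive, take any non-separating curve with ends on it, and slide its ends to a black and a white point. Each cut increases the Euler characteristic by one and leaves the surface connected. So the process ends with a disc.
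\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Y. Ait Mohamed and M. Mayrand, \emph{Integration and quantization of 1-shifted coisotropics}, arXiv:2610.10151.

\bibitem{ACG} J. Arms, R. Cushman and M. Gotay, \emph{A universal reduction procedure for Hamiltonian group actions}, in The Geometry of Hamiltonian Systems, Springer, 1991.

\bibitem{BBJ} D. Ben-Zvi, A. Brochier and D. Jordan, \emph{Quantum character varieties and braided module categories}, Selecta Math. 24 (2018).

\bibitem{BHP} M. Bordemann, H.-C. Herbig and M. Pflaum, \emph{A homological approach to singular reduction in deformation quantization}, in Singularity Theory, World Scientific, 2007.

\bibitem{CJR} E. Y.-Y. Chen, D. Jordan and I. Romaidis, \emph{Skein theory, line defects, and quantum symmetric pairs}, arXiv:2609.18902.

\bibitem{DO} J. Donin and V. Ostapenko, \emph{Equivariant quantization on quotients of simple Lie groups by reductive subgroups of maximal rank}, arXiv:math/0210188.

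\bibitem{DS} J. Donin and S. Shnider, \emph{Quantum symmetric spaces}, arXiv:hep-th/9412031.

\bibitem{Dr} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991).

\bibitem{EE} B. Enriquez and P. Etingof, \emph{Quantization of classical dynamical $r$-matrices with nonabelian base}, arXiv:math/0311224.

\bibitem{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Poisson algebraic groups and Poisson homogeneous spaces}, arXiv:q-alg/9510020.

\bibitem{GS} A. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem{KKMP} E. Karlsson, C. Keller, L. M\"uller and J. Pulmann, \emph{Deformation quantization via categorical factorization homology}, arXiv:2410.12516.

\bibitem{KST} E. Karolinsky, A. Stolin and V. Tarasov, \emph{Equivariant quantization of Poisson homogeneous spaces and Kostant's problem}, arXiv:0908.0349.

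\bibitem{Ko} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem{LS1} D. Li-Bland and P. \v Severa, \emph{Moduli spaces for quilted surfaces and Poisson structures}, Doc. Math. 20 (2015), 1071--1135; arXiv:1212.2097.

\bibitem{LS2} D. Li-Bland and P. \v Severa, \emph{Symplectic and Poisson geometry of the moduli spaces of flat connections over quilted surfaces}, arXiv:1304.0737.

\bibitem{LS3} D. Li-Bland and P. \v Severa, \emph{On deformation quantization of Poisson-Lie groups and moduli spaces of flat connections}, arXiv:1307.2047.

\bibitem{LS4} D. Li-Bland and P. \v Severa, \emph{Coherent quantization using coloured surfaces}, arXiv:1510.05615.

\bibitem{Pu} J. Pulmann, \emph{Pentagon equation in deformation quantization of character varieties}, arXiv:2610.35446.

\bibitem{Se1} P. \v Severa, \emph{Left and right centers in quasi-Poisson geometry of moduli spaces}, arXiv:1402.2322.

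\bibitem{Se2} P. \v Severa, \emph{Quantization of Lie bialgebras revisited}, Selecta Math. 22 (2016).

\bibitem{Wi} T. Willwacher, \emph{A counterexample to the quantizability of modules}, Lett. Math. Phys. 81 (2007).

\end{thebibliography}

\end{document}
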